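# Near-optimal separations of OR from SUM circuits, and of DNF from d-DNNF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct n×n Boolean matrices that have OR-circuits of size O(n) but need SUM-circuits of size Ω(n²/log² n). This proves the conjecture of Find, Göös, Järvisalo, Kaski, Koivisto and Korhonen that the SUM/OR gap is n^{1−o(1)}, and determines the gap up to one logarithmic factor. The previous lower bound on the gap was Ω(√n/log² n). We also give explicit matrices with gap n/polylog n. The same method gives polynomial-size DNFs on N variables that need d-DNNF circuits of size 2^{(1−ε)N}. The proofs develop the rook-graph argument of Chudigiewitsch, Tantau and Winkler for DAG-compressed graphs.

## 1. Introduction

### 1.1 OR-circuits and SUM-circuits

A *circuit* is a directed acyclic graph with n designated sources (inputs) and n designated sinks (outputs). Its size is its number of wires. Let P(x,y) be the number of paths from input x to output y. For a 0/1 matrix A, the circuit is

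- an *OR-circuit* for A if P(x,y) > 0 exactly when A(x,y) = 1;
- a *SUM-circuit* for A if P = A.

Thus an OR-circuit builds a family of sets by unions, while a SUM-circuit may use only disjoint unions. Write OR(A) and SUM(A) for the minimum sizes, with a subscript when the depth is bounded. See [JS] for a survey.

**Previous results.** Lupanov showed that SUM₂(A) = O(n²/log n) for every A, and the largest possible ratio SUM(A)/OR(A) is O(n/log n); see [F+, §2]. Find et al. [F+] constructed matrices with OR(A) = O(n) and SUM(A) = Ω(n^{3/2}/log² n). They conjectured in 2013 that the largest ratio is n^{1−o(1)}. To our knowledge, their exponent 1/2 for the ratio has not been improved.

We prove the conjecture.

**Theorem 1.** For every sufficiently large n there is an n×n Boolean matrix A with

$$\mathrm{OR}_3(A)\le 60n,\qquad \mathrm{SUM}(A)=\Omega(n^2/\log^2 n),\qquad \mathrm{SUM}_2(A)=\Theta(n^2/\log n).$$

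So the largest ratio lies between Ω(n/log² n) and O(n/log n).

One motivation in [F+] was whether a poset with few covering pairs has a small SUM-circuit for its zeta transform. The answer is no. The reachability order of the OR-circuit in Theorem 1 has O(n) elements and O(n) covering pairs. Its zeta matrix contains A as a submatrix, so it needs SUM-circuits of size Ω(n²/log² n).

At a polylogarithmic loss, the matrix can be made explicit and the OR-circuit can have depth two.

**Theorem 2.** There are n×n Boolean matrices A, with entries computable in time (log n)^{O(1)}, such that OR₂(A) ≤ 2n and SUM(A) ≥ n²/(log n)^{O(1)}.

### 1.2 DNF and d-DNNF

The same question about disjoint unions arises in knowledge compilation. A *DNNF* is an {∧,∨}-circuit over literals and constants in which the children of each ∧-gate mention disjoint sets of variables. It is a *d-DNNF* if, in addition, no assignment satisfies two children of the same ∨-gate. Size again counts wires. Every DNF is a DNNF, and d-DNNF is a standard target format for exact model counting.

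**Previous results.** Darwiche and Marquis [DM] separated DNF from d-DNNF assuming that the polynomial hierarchy does not collapse. Bova, Capelli, Mengel and Slivovsky [BCMS] separated DNNF from d-DNNF unconditionally, with a bound of 2^{Ω(√N)} for a function of Sauerhoff. A recent preprint [DD] gives an unconditional superpolynomial separation of DNF from d-D, a class that contains d-DNNF.

Every function of N variables has a d-DNNF of size O(2^N). We show that this exponent is optimal even for polynomial-size DNFs.

**Theorem 3.** The following hold for all sufficiently large N, with constructions running in time polynomial in N.

(a) There is a DNNF of size N^{O(1)} on N variables such that every equivalent d-DNNF has size at least 2^N/N^{O(1)}.

(b) For each fixed ε ∈ (0,1), there is a DNF of size N^{O(1/ε²)} on N variables such that every equivalent d-DNNF has size at least 2^{(1−ε)N}.

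### 1.3 The idea

Chudigiewitsch, Tantau and Winkler [CTW] study DAG compressions of graphs. For directed bipartite graphs these are OR-circuits, up to a constant factor in size. They separate DAG compressions from tree compressions using the rook graph. A DAG can store the row clusters and the column clusters at the same time. A large biclique must follow one of these two directions, and a tree makes each vertex commit to one. Many edges are therefore left to small bicliques.

The rook graph itself has linear-size SUM-circuits, so we change two things. We use many directions, and we replace commitment by a count of overlaps.

Informally, take a union of k layers of density p, one per direction, with μ = kp small. About a μ/2 fraction of the ones lie in two layers. A large all-one rectangle can follow only a few directions, and the other layers cross it at their usual density. So about a μ fraction of its cells lie in two layers, which is twice the average. Disjoint large rectangles therefore exhaust the doubly covered cells after covering about half of the ones. The remaining ones are expensive.

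Charging wires for entries outside large rectangles goes back to Nechiporuk, Mehlhorn and Pippenger (see [JS]); Gashkov and Sergeev used a version for monotone arithmetic circuits. Comparing inputs with one and with two witnesses is familiar from work on set disjointness, such as [GW]. Random √n×√n matrices are also a building block in [F+].

The lower bounds in Theorem 1 are self-contained. Theorems 2 and 3 use two published constructions, stated in Section 6. Logarithms are to base 2, except for ln.

## 2. Small circuits give disjoint large rectangles

We identify a matrix with its set of ones. A *rectangle* is a product X×Y. It is *T-large* if |X|,|Y| ≥ T. Throughout, T ≥ 2.

**Lemma 4.** If A has a SUM-circuit of size s, then A contains pairwise disjoint T-large rectangles that cover all but at most nT + 2sT² of its ones. If the circuit has depth at most two, this bound can be replaced by sT.

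*Proof.* Delete all nodes that lie on no input–output path. Replace each non-input node of in-degree d by d−1 binary gates. This leaves at most s gates. Since paths are unique, the subcircuit computing an output y is a tree 𝒯_y whose leaves are the inputs x with A(x,y) = 1.

We define sets ρ(g) of size less than T in topological order. For an input x, let ρ(x) = {x}. For a gate g with children g′ and g″, put X_g = ρ(g′) ∪ ρ(g″).

- If |X_g| < T, let ρ(g) = X_g.
- Otherwise, *mark* g and let ρ(g) = ∅.

A marked gate has T ≤ |X_g| < 2T. Put Y_g = {y : g ∈ 𝒯_y}.

For each y, the leaves of 𝒯_y are partitioned into the sets X_g for the marked gates g ∈ 𝒯_y, together with the set ρ at the root. Hence the rectangles X_g×Y_g of marked gates are disjoint, lie in A, and miss at most nT ones. Discarding those with |Y_g| < T loses at most 2sT² more ones.

In depth two, the middle nodes and the direct wires partition A into rectangles. A middle node with rectangle X×Y uses |X|+|Y| wires. If that rectangle is not T-large, it has at most T(|X|+|Y|) cells. A direct wire covers one cell. ∎

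For Boolean functions, a rectangle is a product X×Y in which X and Y are sets of assignments to two complementary sets of variables. Different rectangles may split the variables differently. The next lemma adapts the gate elimination of [BCMS], cutting by the number of models rather than the number of variables.

**Lemma 5.** If a nonempty set S ⊆ {0,1}^N has a d-DNNF of size s ≥ 1, then S contains pairwise disjoint T-large rectangles that cover all but O(NsT³) of its points.

*Proof.* Propagate constants and make all gates binary. By conjoining factors v∨¬v, arrange that the two children of each ∨-gate mention the same variables and that the root mentions all variables. This standard normalization gives a d-DNNF with O(Ns) gates.

A *certificate* of a gate g is a tree obtained by starting at g and following both children of each ∧-gate and one child of each ∨-gate. Every variable below g occurs at exactly one leaf, and no gate occurs twice. By induction, using the disjointness at ∨-gates, the certificates of g correspond bijectively to its satisfying assignments.

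Process the gates in topological order, children first. Let X_g be the set of certificates of g that contain no previously marked gate. Mark g if |X_g| ≥ T. Literals are never marked. An unmarked child offers fewer than T such certificates, and a marked child offers none. Hence |X_g| ≤ T² for every g.

A *context* for g is a certificate of the root that contains g, with the subtree at g removed. For a marked gate g, let Y_g be the set of contexts that contain no marked gate earlier than g.

Any certificate of g can be inserted into any context for g. So the root certificates whose earliest marked gate is g form exactly the product X_g×Y_g. By the bijection above, these products are pairwise disjoint rectangles in S.

Fewer than T root certificates contain no marked gate. Discarding the rectangles with |Y_g| < T loses at most T³ points per gate. ∎

## 3. Proof of Theorem 1

Let n be large, and set

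$$G=\lfloor\sqrt n\rfloor,\quad p=10^{-3},\quad t=\lceil 3p^{-2}\ln n\rceil,\quad u=2^{22}t,\quad T=100u.$$

Note that T = O(log n).

### 3.1 Twenty directions

We give each x ∈ [n] coordinates ℓ₁(x),…,ℓ₂₀(x) ∈ [G]. Call X ⊆ [n] *spread* if at least 17 of the maps ℓ_i are injective on X.

**Lemma 6.** The coordinates can be chosen so that every u-element subset of [n] contains a spread t-element subset.

*Proof.* Choose all coordinates independently and uniformly. For a u-element set U, call (x,i) ∈ U×[20] a *repeat* if ℓ_i(x) = ℓ_i(x′) for some x′ ∈ U with x′ < x.

Expose the coordinates of U in increasing order of x. Each pair is a repeat with conditional probability at most u/G. So the probability that some U has at least 3u repeats is at most

$$n^u\,2^{20u}\,(u/G)^{3u}=\bigl(2^{20}nu^3/G^3\bigr)^u=o(1).$$

Fix coordinates for which every U has fewer than 3u repeats. Then at least u/4 elements of U have at most three repeats each. Among them, at least u/(4·2²⁰) = t have the same set of repeated coordinates. Each of the other coordinates, of which there are at least 17, is injective on these t elements. ∎

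### 3.2 The matrix

Fix such coordinates. Choose R₁,…,R₂₀ ⊆ [G]² by including each pair in each R_i independently with probability p. Define

$$E_i=\{(x,y):(\ell_i(x),\ell_i(y))\in R_i\},\qquad A=E_1\cup\dots\cup E_{20}.$$

For the OR-circuit, take two layers of nodes (i,a) and (i,a)′, where i ∈ [20] and a ∈ [G]. Add the wires

- x → (i,ℓ_i(x));
- (i,a) → (i,b)′ for (a,b) ∈ R_i;
- (i,ℓ_i(y))′ → y.

This circuit computes A in depth three with at most 40n + 20G² ≤ 60n wires.

Let m(x,y) be the number of layers E_i that contain (x,y).

**Lemma 7.** With probability 1−o(1), the following holds for all spread t-element sets X and Y: at least 13pt² cells of X×Y have m ≠ 1.

*Proof.* Fix X and Y, and choose a set J of 14 coordinates that are injective on both. Condition on all R_i with i ∉ J. By injectivity, the events (x,y) ∈ E_j, for (x,y) ∈ X×Y and j ∈ J, are mutually independent. Each has probability p.

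A cell covered by a layer outside J has m ≥ 2 with probability at least

$$1-(1-p)^{14}\ge 14p-91p^2\ge 13.9p.$$

Any other cell has m = 0 with probability (1−p)¹⁴ ≥ 13.9p. So the t² events "m ≠ 1" are independent, and each has probability at least 13.9p.

By Hoeffding's inequality, fewer than 13pt² of them occur with probability at most

$$\exp\bigl(-2(0.9p)^2t^2\bigr)\le \exp(-p^2t^2)\le n^{-3t}.$$

There are at most n^{2t} pairs X,Y, so a union bound finishes the proof. ∎

### 3.3 Counting overlaps

Let D = {(x,y) : m(x,y) ≥ 2}. Each m(x,y) is binomial with parameters 20 and p. Therefore

$$\mathbb E|D|\le190p^2n^2,\qquad \mathbb E|A|\ge(20p-190p^2)n^2\ge19.8\,pn^2.$$

The random variable Z = |A| − |D|/(12p) thus has expectation at least 3pn². Since Z ≤ n², we have Z ≥ 2pn² with probability at least p. As p is constant, for large n we can fix the R_i so that the conclusion of Lemma 7 holds and

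$$|A|-\frac{|D|}{12p}\ge 2pn^2.\tag{1}$$

Let X×Y ⊆ A be T-large. Using Lemma 6, remove spread t-element sets from X until fewer than u elements remain. These sets cover at least 99% of X. Do the same for Y.

Inside A, the condition m ≠ 1 means m ≥ 2. Applying Lemma 7 to each product of removed sets gives

$$|D\cap(X\times Y)|\ge0.99^2\cdot13p\,|X||Y|\ge12p\,|X||Y|.$$

Hence any family of pairwise disjoint T-large rectangles in A covers at most |D|/(12p) cells. By (1), it misses at least 2pn² ones. Lemma 4 now gives

$$nT+2T^2\,\mathrm{SUM}(A)\ge2pn^2,\qquad T\cdot\mathrm{SUM}_2(A)\ge2pn^2.$$

Since T = O(log n), both lower bounds follow. The upper bound on SUM₂(A) is Lupanov's. ∎

## 4. An overlap lemma for rook graphs

In the k-dimensional rook graph of [CTW], two points of Q^k are adjacent if they agree in some coordinate. We now prove a deterministic overlap bound for pseudorandom submatrices of its adjacency matrix.

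For a distribution α on a finite set Q, let Δ(α) be its total variation distance from uniform. For a map h and a set X, let h(X) denote the distribution of h(x) when x is uniform in X.

Call a family h₁,…,h_k : U → Q **K-extracting** if

$$\frac1k\sum_{i=1}^k\Delta(h_i(X))\le\frac1{32}\qquad\text{for every }X\subseteq U\text{ with }|X|\ge K.$$

**Lemma 8.** Let (h_i) and (h′_i), for i ∈ [k], be K-extracting families with values in Q. Put q = |Q|, and assume μ := k/q ≤ 1/128. Let m(x,y) = |{i : h_i(x) = h′_i(y)}|. If X×Y is qK-large and m ≥ 1 on X×Y, then

$$\sum_{(x,y)\in X\times Y}\binom{m(x,y)}2\ \ge\ \frac34\,\mu\,|X||Y|.$$

*Proof.* Put X_{ia} = {x ∈ X : h_i(x) = a} and Y_{ia} = {y ∈ Y : h′_i(y) = a}. Call the pair (i,a) *heavy* if |X_{ia}| > 16|X|/q, and *light* otherwise. For each i, at most q/16 values a are heavy. Call a heavy pair *major* if also |Y_{ia}| ≥ K. The rectangle X_{ia}×Y_{ia} of a major pair is K-large.

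*Step 1: major rectangles have large total size.* Since m ≥ 1,

$$\sum_{i,a}|X_{ia}||Y_{ia}|=\sum_{X\times Y}m\ge|X||Y|.$$

Light pairs contribute at most 16μ|X||Y|. Pairs with |Y_{ia}| < K contribute at most kK|X| ≤ μ|X||Y|. Thus

$$\sum_{(i,a)\text{ major}}|X_{ia}||Y_{ia}|\ge(1-17\mu)|X||Y|.\tag{2}$$

*Step 2: light pairs cross every major rectangle.* Let λ(x,y) be the number of light pairs (j,b) with (x,y) ∈ X_{jb}×Y_{jb}. Fix a major pair (i,a), and put α_j = h_j(X_{ia}) and β_j = h′_j(Y_{ia}).

For fixed j, let f(b) = min(1, qα_j(b)) and f′(b) = min(1, qβ_j(b)). Their sums over Q are q(1−Δ(α_j)) and q(1−Δ(β_j)). Since f + f′ − 1 ≤ ff′ ≤ 1,

$$\sum_{b:\,(j,b)\text{ light}}\alpha_j(b)\beta_j(b)\ \ge\ \frac1{q^2}\Bigl(\sum_{b\in Q}f(b)f'(b)-\frac q{16}\Bigr)\ \ge\ \frac1q\Bigl(\frac{15}{16}-\Delta(\alpha_j)-\Delta(\beta_j)\Bigr).$$

Sum this over j. The left side becomes the average of λ on X_{ia}×Y_{ia}. By the extracting property, that average is at least μ(15/16 − 2/32) = 7μ/8.

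*Step 3: count pairs of layers.* Each cell lies in at most m−λ major rectangles, and (m−λ)λ ≤ m(m−1)/2. By (2) and Step 2,

$$\sum_{X\times Y}\binom m2\ \ge\ \sum_{(i,a)\text{ major}}\ \sum_{X_{ia}\times Y_{ia}}\lambda\ \ge\ \frac78\,\mu\,(1-17\mu)|X||Y|.$$

Finally, (7/8)(1 − 17/128) = 777/1024 > 3/4. ∎

## 5. Hard unions of affine subspaces

**Proposition 9.** Let h₁,…,h_k : 𝔽₂^N → 𝔽₂^r be a K-extracting family of linear maps, where K ≥ 1. Put q = 2^r and T = qK, and assume 1/256 ≤ k/q ≤ 1/128. In time poly(N,q) one can find c₁,…,c_k ∈ 𝔽₂^r such that the set

$$S=\{z:h_i(z)=c_i\text{ for some }i\}$$

has the following properties.

1. Let n = 2^N, and define A(x,y) = 1 if and only if x+y ∈ S. Then OR₂(A) ≤ 2kn and nT + 2T²·SUM(A) ≥ n²/1024.
2. Every d-DNNF for S has size Ω(2^N/(NT³)).

*Proof.* Let μ = k/q, E_i = {z : h_i(z) = c_i}, and m(z) = |{i : z ∈ E_i}|. Put

$$W=\sum_{i<j}|E_i\cap E_j|=\sum_z\binom{m(z)}2,\qquad Z=\sum_i|E_i|-\Bigl(1+\frac4{3\mu}\Bigr)W.$$

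If the c_i are uniform and pairwise independent, then

$$\mathbb EZ\ge2^N\Bigl(\mu-\Bigl(1+\frac4{3\mu}\Bigr)\frac{\mu^2}2\Bigr)=2^N\Bigl(\frac\mu3-\frac{\mu^2}2\Bigr)\ge\frac{\mu\,2^N}4\ge\frac{2^N}{1024}.$$

Identify 𝔽₂^r with the field 𝔽_q, and fix distinct elements e₁,…,e_k. For uniform σ,τ ∈ 𝔽_q, the values c_i = σe_i + τ are uniform and pairwise independent. Try all q² choices, computing Z by Gaussian elimination, and keep one with Z ≥ 2^N/1024.

Bonferroni's inequality gives |S| ≥ Σ_i|E_i| − W. Therefore

$$|S|-\frac{4W}{3\mu}\ge\frac{2^N}{1024}.\tag{3}$$

The family h′_i = h_i + c_i is also K-extracting. By linearity, x+y ∈ E_i exactly when h_i(x) = h′_i(y). So Lemma 8 shows that, whenever |X|,|Y| ≥ T and X+Y ⊆ S,

$$\sum_{x\in X,\ y\in Y}\binom{m(x+y)}2\ge\frac34\,\mu\,|X||Y|.\tag{4}$$

*Part 1.* The wires x → (i,h_i(x)) and (i,h′_i(y)) → y form a depth-two OR-circuit for A with 2kn wires.

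Each z equals x+y for exactly n pairs (x,y). So A has n|S| ones, and by (4), disjoint T-large rectangles in A cover at most 4nW/(3μ) of them. By (3), they miss at least n²/1024 ones. Now apply Lemma 4.

*Part 2.* Consider a T-large rectangle X×Y ⊆ S, for any split of the variables. Extend the partial assignments in X and Y by zeros. The points of the rectangle are then the sums x+y, each obtained exactly once, so (4) applies.

Disjoint T-large rectangles in S therefore cover at most 4W/(3μ) points. By (3), they miss at least 2^N/1024 points. Now apply Lemma 5. ∎

## 6. Proofs of Theorems 2 and 3

It remains to supply the linear extracting families. Throughout this section, N is large and κ = ⌈10 log N⌉.

For a distribution α on 𝔽₂^b with b ≥ κ, define its *excess* as

$$\operatorname{exc}(\alpha)=\sum_a\max\bigl(0,\ \alpha(a)-2^{-\kappa}\bigr).$$

This is the total variation distance from α to the set of distributions of min-entropy at least κ. It is convex in α.

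Call linear maps L₁,…,L_D : 𝔽₂^N → 𝔽₂^b **K-condensing** if the average over i of exc(L_i(X)) is at most 1/64 whenever |X| ≥ K.

We use two published constructions, both computable in polynomial time.

**Fact A (strong linear extractors; [Tre], [RRV]).** For 2 ≤ κ ≤ b there is a family of 2^{O(log² b)} linear maps M_j : 𝔽₂^b → 𝔽₂^{⌊κ/2⌋} with the following property. For every distribution α of min-entropy at least κ, the average over j of Δ(M_j(α)) is at most 1/64.

**Fact B (linear lossless condensers; [GUV], made linear by Cheraghchi, see [CI]).** For κ ≤ N there are D = O((Nκ)²) linear maps L_i : 𝔽₂^N → 𝔽₂^b, with b = ⌈log D⌉ + 2κ, with the following property. If |X| = 2^κ, and i ∈ [D] and x ∈ X are uniform and independent, then (i,L_i(x)) is within distance 1/64 of a distribution of min-entropy at least κ + log D.

The family in Fact B is 2^κ-condensing. Indeed, the average excess equals the total mass of (i,L_i(x)) above the level 2^{−κ}/D, and this is at most 1/64. Larger sets X follow by convexity, averaging over their subsets of size 2^κ.

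**Lemma 10.** Suppose L₁,…,L_D is K-condensing, with D ≤ N³ and κ ≤ b = O(log N). Then one can construct a K-extracting linear family that satisfies the hypotheses of Proposition 9, with k ≤ N⁴ and q ≤ 256N⁴. Each of its maps is a function of a single L_i.

*Proof.* Fact A gives 2^{O((log log N)²)} ≤ N maps M_j. Take all compositions M_j∘L_i; their number k is at most N⁴. For |X| ≥ K, their average distance from uniform is at most 1/64 + 1/64.

Keep only the first r = ⌈log k⌉ + 7 output bits. This is possible because r ≤ ⌊κ/2⌋ for large N. Truncation does not increase the distance from uniform, and 1/256 < k/2^r ≤ 1/128. ∎

### 6.1 Theorems 2 and 3(a)

Apply Lemma 10 to the family of Fact B, and then apply Proposition 9. Here T = q·2^κ = N^{O(1)}.

For Theorem 2, given n, take the largest N with N⁴2^N ≤ n. Then 2^N = Ω(n/log⁴ n). Pad the 2^N×2^N matrix of Proposition 9 with zeros to size n×n. The result has

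$$\mathrm{OR}_2(A)\le 2k\,2^N\le 2n,\qquad \mathrm{SUM}(A)\ge 2^{2N}/N^{O(1)}\ge n^2/(\log n)^{O(1)}.$$

Its entries are computable in time N^{O(1)}.

For Theorem 3(a), each condition h_i(z) = c_i has an ordered binary decision diagram of width q, which stores the partial sum of h_i. Such a diagram gives a DNNF of size O(Nq). The disjunction over i is a DNNF for S of size O(kNq) = N^{O(1)}. By Proposition 9, every d-DNNF for S has size at least 2^N/N^{O(1)}. ∎

### 6.2 Theorem 3(b)

To obtain a small DNF, each map should read only O(log N) variables. We use the sample-then-extract approach of Nisan and Zuckerman [NZ] and Vadhan [Vad], and prove the version we need.

**Lemma 11.** Fix δ ∈ (0,1). Let N be a sufficiently large prime, identify the coordinates with 𝔽_N, and put b = ⌈32κ/δ²⌉. The N(N−1) projections onto the coordinate sets

$$B=\{\sigma j+\tau: j=1,\dots,b\},\qquad \sigma\in\mathbb F_N\setminus\{0\},\ \tau\in\mathbb F_N,$$

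form a 2^{δN}-condensing family.

*Proof.* Let x be uniform in a set X with |X| ≥ 2^{δN}. Reveal its coordinates in a fixed order. Let p_v be the conditional probability of the observed bit x_v given the earlier bits, and put w_v = min(p_v, 1−p_v). Then w_v depends only on the earlier bits, and ∏_v p_v = 1/|X|.

*Step 1: the average of the w_v is usually large.* Given the earlier bits, the expectation of p_v^{−1/2} is

$$\sqrt{w_v}+\sqrt{1-w_v}\le e^{\sqrt{w_v}}.$$

Multiplying along the coordinates gives

$$\mathbb E\Bigl[\,|X|^{1/2}\exp\Bigl(-\sum_v\sqrt{w_v}\Bigr)\Bigr]\le1.$$

By Markov's inequality, Σ_v √w_v < δN/4 holds with probability at most e^{δN/4}2^{−δN/2} = o(1). Outside this event, Cauchy–Schwarz gives (1/N)Σ_v w_v ≥ δ²/16.

*Step 2: a random B usually has large weight.* Fix x outside that event. Choose σ and τ uniformly, and put w(B) = Σ_{v∈B} w_v. Its mean M is at least bδ²/16 ≥ 2κ.

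Any two sample positions form a uniform pair of distinct coordinates, so the covariances between the terms of w(B) are nonpositive. Since 0 ≤ w_v ≤ 1, the variance of w(B) is at most M. Chebyshev's inequality gives Pr_B[w(B) < κ] ≤ 4/M ≤ 2/κ. Together with Step 1,

$$\Pr_{x,B}[\,w(B)<\kappa\,]=o(1),\tag{5}$$

uniformly in X.

*Step 3: large weight gives small excess.* Fix B and a pattern a ∈ 𝔽₂^B. For v ∈ B, the factor 1[x_v = a_v]·e^{w_v} has conditional expectation at most (1−w_v)e^{w_v} ≤ 1. The product of these factors therefore has expectation at most 1, so

$$\Pr_x[\,x_B=a\text{ and }w(B)\ge\kappa\,]\le e^{-\kappa}\le2^{-\kappa}.$$

It follows that exc(x_B) ≤ Pr_x[w(B) < κ]. By (5), the average excess over B is at most 1/64 for large N. ∎

Take δ = ε/5, and first let N be prime. Apply Lemma 11, Lemma 10 and Proposition 9 in turn.

Each condition h_i(z) = c_i depends on at most b = O(δ^{−2} log N) variables. So S has a DNF of width b with at most k·2^b = N^{O(1/ε²)} terms.

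Here T ≤ 256N⁴·2^{δN}. By Proposition 9, every d-DNNF for S has size at least 2^{(1−3δ)N}/N^{O(1)}.

For general large N, use a prime between (1−δ)N and N, and add dummy variables. Fixing the dummy variables preserves the d-DNNF property and does not increase size. The lower bound becomes 2^{(1−4δ)N}/N^{O(1)}, which is at least 2^{(1−ε)N} for large N. ∎

## 7. What remains open

The largest SUM/OR ratio is now known up to a factor of log n; its exact order remains open. Find et al. also conjectured a ratio of n^{1−o(1)} between XOR-circuits and OR-circuits. Our argument relies on the absence of cancellation and does not address that conjecture. For the same reason, Theorem 3 gives no lower bound for the d-D circuits of [DD].

## References

- **[BCMS]** S. Bova, F. Capelli, S. Mengel, F. Slivovsky. Knowledge compilation meets communication complexity. IJCAI 2016.
- **[CI]** M. Cheraghchi, P. Indyk. Nearly optimal deterministic algorithm for sparse Walsh–Hadamard transform. arXiv:1504.07648, Section 3 and appendix.
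- **[CTW]** F. Chudigiewitsch, T. Tantau, F. Winkler. On the complexity of fundamental problems for DAG-compressed graphs. arXiv, March 2026.
- **[DD]** DNFs and d-Ds are superpolynomially separated. arXiv:2612.05167, 2026.
- **[DM]** A. Darwiche, P. Marquis. A knowledge compilation map. JAIR 17, 2002.
- **[F+]** M. Find, M. Göös, M. Järvisalo, P. Kaski, M. Koivisto, J. H. Korhonen. Separating OR, SUM, and XOR circuits. JCSS 82, 2016; arXiv:1304.0513.
- **[GUV]** V. Guruswami, C. Umans, S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. JACM 56, 2009.
- **[GW]** M. Göös, T. Watson. Communication complexity of set-disjointness for all probabilities. Theory of Computing 12, 2016.
- **[JS]** S. Jukna, I. Sergeev. Complexity of linear Boolean operators. Foundations and Trends in Theoretical Computer Science 9(1), 2013.
- **[NZ]** N. Nisan, D. Zuckerman. Randomness is linear in space. JCSS 52, 1996.
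- **[RRV]** R. Raz, O. Reingold, S. Vadhan. Extracting all the randomness and reducing the error in Trevisan's extractors. JCSS 65, 2002.
- **[Tre]** L. Trevisan. Extractors and pseudorandom generators. JACM 48, 2001.
- **[Vad]** S. Vadhan. Constructing locally computable extractors and cryptosystems in the bounded-storage model. Journal of Cryptology 17, 2004.
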